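\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Street's Theorem on\\ Two-Sided Convolution Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street constructed an algebra of pseudolocal, $L^p$ bounded operators on a stratified group that contains both the left and the right invariant Calder\'on--Zygmund operators. We give a short proof of his theorem. A counting argument replaces the theory of Carnot--Carath\'eodory balls, and both definitions of the algebra reduce to one almost diagonal estimate. The proof also shows that cancellation need only be tested on one side at a time.
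\end{abstract}

\section{Introduction}

Let $G$ be a stratified group of homogeneous dimension $Q$. Thus $G$ is a connected, simply connected Lie group whose Lie algebra has a grading $V_1\oplus\cdots\oplus V_s$ and is generated by $V_1$. A Calder\'on--Zygmund kernel on $G$ can be convolved with a function from either side. This gives two algebras of operators, which commute but are adapted to different geometries. The product of an operator from each is the simplest example of a two-sided convolution operator
\begin{equation}\label{twosided}
Tf(x)=\int K(u,v)f(v^{-1}xu^{-1})\,du\,dv,
\end{equation}
where $K$ is a product kernel on $G\times G$.

Street \cite{S1} placed these operators in an intrinsically defined algebra. He gave two definitions: $\sA$, by testing against bump functions, and $\sA'$, by the action on elementary operators. He proved that they agree, and that the resulting operators are pseudolocal and bounded on $L^p$, $1<p<\infty$. Our goal is a short and complete proof of this theorem.

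The proof in \cite{S1} needs uniform versions of the volume estimates of Nagel, Stein, and Wainger \cite{NSW} and of the cutoff functions of \cite{NS1}. It also needs a case by case composition of elementary operators, a theorem for commuting derivatives past operators in $\sA$, and transference. The result was later absorbed into the much more general theory of \cite{S3} (see also \cite{S4}), whose geometric input is the quantitative Frobenius theorem of \cite{S2}. We use none of these tools. They are replaced by three observations.
\begin{itemize}
\item The relevant balls are orbits of product balls in $G\times G$. A translation argument then gives the only volume estimate we need (Lemma \ref{count}).
\item Let $P_j$, $j\in\Z^2$, be Littlewood--Paley operators for the left and right sub-Laplacians. Both $\sA$ and $\sA'$ amount to the decay of $P_jTP_k$ in $|j-k|$. Derivatives are only ever moved on and off $P_j$, never past $T$.
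\item Testing $T$ on one side gives half of this decay, and testing its transpose gives the other half. The geometric mean gives all of it (Proposition \ref{onesided}).
\end{itemize}

Several ingredients are borrowed. From \cite{S1} we take the description of the balls as products, the use of positive two-sided convolutions as majorants, the decomposition of kernels into bump functions, and the outlines of Sections \ref{secLp} and \ref{secPseudo}. The estimate in Lemma \ref{count} also appears there, with a longer proof based on \cite{NSW}; for analogues in flag geometries see \cite{CCLLO,WW}. Our proof of it is a continuous form of the orbit-stabilizer theorem for sets \cite[Lemma 4.1]{He}. Almost diagonal estimates are the method of Frazier and Jawerth \cite{FJ}, and square functions built from sub-Laplacians were used for product singular integrals by Nagel and Stein \cite{NS2}.

Apart from basic facts about $G$, we quote only Khintchine's inequality and three classical one-parameter results: Hulanicki's theorem, the Hulanicki--Stein multiplier theorem, and the Fefferman--Stein maximal inequality. Each is stated where it is used.

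\section{Statement of Results}

Choose a basis of $V_1$, and let $\nabla_L=(X_1^L,\dots,X_n^L)$ and $\nabla_R=(X^R_1,\dots,X^R_n)$ be the corresponding left and right invariant vector fields. The two lists commute. A \emph{word} $\alpha=(\alpha_L,\alpha_R)$ is a pair of ordered multi-indices, and
\[
\nabla^\alpha=\nabla_L^{\alpha_L}\nabla_R^{\alpha_R},\qquad [\alpha]=(|\alpha_L|,|\alpha_R|)\in\N^2.
\]
Scales $r=(r_L,r_R)\in(0,\infty)^2$ and exponents are also pairs. We write $r^N=r_L^{N_L}r_R^{N_R}$, $2^j=(2^{j_L},2^{j_R})$, and $|j|=|j_L|+|j_R|$. Inequalities, minima $j\wedge k$, and positive parts $j^+$ are taken coordinatewise. A scalar standing where a pair is required is repeated in both coordinates.

The Carnot--Carath\'eodory distance of a list of vector fields is the infimum of those $\delta$ for which the two points are joined, in unit time, by a path whose velocity is a combination of the fields with coefficients bounded by $\delta$.\footnote{Section 5 of \cite{S1} also admits commutators of length $k$, with coefficients bounded by $\delta^k$. Everything below holds under either convention.} Let $d_r$ be the distance of $(r_L^{-1}\nabla_L,r_R^{-1}\nabla_R)$, let $V_r(x,\lambda)$ be the measure of $\{y:d_r(x,y)<\lambda\}$, and set
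\[
W_r^m(x,y)=\frac{(1+d_r(x,y))^{-m}}{V_r(x,1+d_r(x,y))},\qquad m\ge0.
\]
In the notation of \cite{S1}, $d_r=r_L\rho^L_{r_L/r_R}$ when $r_L\le r_R$, and symmetrically otherwise. The function $B(r_L,r_R,N_L,N_R,m,x,y)$ of that paper is $r^NW^m_r(x,y)$.

The following four definitions are Street's. Operators are linear and continuous, $\ip fg=\int fg$, and $\sS_0$ is the space of Schwartz functions on $G$ whose moments all vanish.

\begin{defn}
An \emph{$r$-bump of order $M$ at $x$} is a smooth function $\phi$, supported in $\{d_r(x,\cdot)<1\}$, with $|\nabla^\gamma\phi|\le r^{[\gamma]}/V_r(x,1)$ for $[\gamma]\le M$.
\end{defn}

\begin{defn}\label{defA}
An operator $T:\sS\to\sS'$ is in $\sA$ if for each $m\geq0$ there is $N_0$ with the following property. For each $N\in\N^2$ with $N\ge N_0$ there are $C$ and $M$ such that
\begin{equation}\label{test}
|\ip{\phi}{\nabla^\alpha T\nabla^\beta\phi'}|\le C\,(r\wedge r')^N\,W^m_{r\wedge r'}(x,y)
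\end{equation}
whenever $[\alpha]+[\beta]=N$, $\phi$ is an $r$-bump at $x$, and $\phi'$ is an $r'$-bump at $y$, both of order $M$.
\end{defn}

\begin{defn}\label{defE}
An operator $E$ is \emph{$r$-elementary} if, for all $N,N'\in\N^2$, its kernel can be written
\[
E(x,y)=r^{-N-N'}\sum_{[\alpha]=N,\ [\beta]=N'}\nabla_x^\alpha\nabla_y^\beta F_{\alpha\beta}(x,y),
\]
where each $F=F_{\alpha\beta}$ is smooth and satisfies, for all $\gamma,\gamma',m$,
\begin{equation}\label{size}
|\nabla_x^\gamma\nabla_y^{\gamma'}F|\le C_{\gamma,\gamma',m}\,r^{[\gamma]+[\gamma']}\,W_r^m .
\end{equation}
The best constants define the seminorms of $E$.
\end{defn}

\begin{defn}
An operator $T:\sS_0\to\sS_0$ is in $\sA'$ if $E\mapsto TE$ takes $r$-elementary operators to $r$-elementary operators, continuously and uniformly in $r$.
\end{defn}

\begin{thm}[Street \cite{S1}]\label{main}
\leavevmode
\begin{enumerate}
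\item Every operator in $\sA$ restricts to an operator in $\sA'$. Every operator in $\sA'$ has a unique bounded extension to $L^2$, and this extension is in $\sA$, with $N_0=Q+m+1$ (Section \ref{secEquiv}).
\item Each operator in $\sA'$ has a unique bounded extension to $L^p$, $1<p<\infty$ (Section \ref{secLp}).
\item Both classes are closed under adjoints (Section \ref{secEquiv}).
\item $\sA'$ is an algebra (Section \ref{secEquiv}).
\item The operators in both classes are pseudolocal (Section \ref{secPseudo}).
\item The operators \eqref{twosided}, and in particular the left and right invariant Calder\'on--Zygmund operators, belong to both classes (Section \ref{secTwo}).
\end{enumerate}
\end{thm}

\begin{rmk}\label{poly}
An operator with polynomial kernel is in $\sA$, because the left side of \eqref{test} vanishes for large $N$. Such an operator is zero on $\sS_0$. We will see that this is the only ambiguity in identifying $\sA$ with $\sA'$.
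\end{rmk}

We end with some conventions. An operator and its kernel are denoted by the same letter, $T^t$ is the transpose of $T$, and $\circ$ is composition of kernels. An estimate containing $b\in\N$ or $m\ge0$ is asserted for all their values unless they have been fixed. Its implicit constant may depend on $b$, $m$, the words involved, and finitely many constants in the hypotheses, but never on scales or points. Integration by parts reverses a word and may change a sign; we do not record this.

\section{Carnot--Carath\'eodory Distances}

Let $\|x\|$ be the distance from the identity $e$ to $x$ for the list $\nabla_L$ alone. It is homogeneous under the dilations $x\mapsto tx$, with $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$. The path from $x$ with velocity $a\cdot\nabla_L+a'\cdot\nabla_R$ is $v(t)^{-1}xu(t)$, where $u$ and $v$ are the paths from $e$ with velocities $a\cdot\nabla_L$ and $-a'\cdot\nabla_L$. Hence
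\begin{equation}\label{dist}
d_r(x,y)=\inf\{\max(r_L\|u\|,r_R\|v\|):y=v^{-1}xu\}.
\end{equation}
Put $\mu=\min(r_L,r_R)$. Then $d_r\ge\mu d_{(1,1)}$, and taking $u=e$ or $v=e$ shows that $V_r(x,1)\gtrsim\mu^{-Q}$. Also $\|x\|/2\le d_{(1,1)}(e,x)\le\|x\|$. Therefore
\begin{equation}\label{crude}
W^m_r\lesssim\mu^Q(1+\mu d_{(1,1)})^{-m},\qquad W^m_{(1,1)}(e,x)\approx(1+\|x\|)^{-Q-m}.
\end{equation}

For $\Phi$ on $G\times G$, define $\Phi^{(r)}(u,v)=(r_Lr_R)^Q\Phi(r_Lu,r_Rv)$ and
\[
\pi(\Phi)f(x)=\int\Phi(u,v)f(v^{-1}xu)\,du\,dv,\quad\text{so that}\quad
\pi(\Phi)(x,y)=\int\Phi(x^{-1}vy,v)\,dv.
\]
By Fubini's theorem, $\pi(\Phi)\circ\pi(\Psi)=\pi(\Phi*\Psi)$.

Let $\chi$ be the indicator function of $U=\{\|u\|<1,\|v\|<1\}$, normalized to have integral $1$, and let $A_r=\pi(\chi^{(r)})$. Explicitly,
\begin{equation}\label{avg}
A_r(x,y)=c\,(r_Lr_R)^Q\,\bigl|\{v:r_R\|v\|<1,\ r_L\|x^{-1}vy\|<1\}\bigr|.
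\end{equation}
This kernel is symmetric, has integral $1$ in each variable, and vanishes unless $d_r(x,y)<1$. Moreover,
\begin{equation}\label{avgrules}
A_{r'}\le\Bigl(\frac{r_L'r_R'}{r_Lr_R}\Bigr)^QA_r\quad\text{if }r\le r',\qquad\qquad A_r\circ A_{r'}\le4^QA_{(r\wedge r')/2},
\end{equation}
because the same inequalities hold for the functions $\chi^{(r)}$ and their convolutions.

\begin{lemma}\label{count}
If $d_r(x,y)<1$, then $9^{-Q}A_r(x,y)\le V_r(x,1)^{-1}\le9^QA_{r/3}(x,y)$.
\end{lemma}

\begin{proof}
Let $y,y'$ lie in the ball $\{d_r(x,\cdot)<1\}$. Then $y'=v_0^{-1}yu_0$ with $r_L\|u_0\|<2$ and $r_R\|v_0\|<2$. Since $x^{-1}(vv_0)y'=(x^{-1}vy)u_0$, the translation $v\mapsto vv_0$ carries the set in \eqref{avg} into the corresponding set for $r/3$ and $y'$. Thus
\[
A_r(x,y)\le9^QA_{r/3}(x,y').
\]
Integrating over the ball in $y'$ gives the first inequality. Integrating in $y$ gives the second.
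\end{proof}

Let $\sM$ be the composition of the Hardy--Littlewood maximal operators for the left and the right invariant balls, so that $A_r|f|\le\sM f$. The next proposition contains the rest of the geometry we need.

\begin{prop}\label{weights}
\leavevmode
\begin{enumerate}
\item[(a)] $W^m_r\approx\sup_{\lambda\ge1}\lambda^{-m}A_{r/\lambda}$. In particular $W^m_r(x,y)\approx W^m_r(y,x)$.
\item[(b)] $W^m_{2^k}\lesssim2^{(Q+m)|j-k|}W^m_{2^j}$ for $j,k\in\R^2$.
\item[(c)] $W_r^{m'}\circ W_{r'}^{m'}\lesssim W^m_{r\wedge r'}$, where $m'=m+2Q+1$.
\item[(d)] $|\pi(\Phi^{(r)})|\lesssim W^m_r$ for $\Phi\in\sS(G\times G)$.
\item[(e)] The operators $W^1_r$ are uniformly bounded on $L^2$, and $W^1_r|f|\lesssim\sM f$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\delta=1+d_r(x,y)$, and note that $d_{r/\lambda}=d_r/\lambda$. If $\lambda\geq1$ and $A_{r/\lambda}(x,y)\ne0$, then $\delta<2\lambda$. By \eqref{avgrules} and Lemma \ref{count},
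\[
A_{r/\lambda}(x,y)\lesssim A_{r/(2\lambda)}(x,y)\lesssim V_r(x,2\lambda)^{-1}\le V_r(x,\delta)^{-1}\lesssim A_{r/(3\delta)}(x,y).
\]
The last inequality holds for all $x,y$, so both directions follow.

(b) Let $c=\max(0,j_L-k_L,j_R-k_R)$. Then $j-c\le k$, and both $c$ and $|k-(j-c)|$ are at most $|j-k|$. By \eqref{avgrules}, $A_{2^k/\lambda}\le2^{Q|j-k|}A_{2^j/(2^c\lambda)}$. Now use (a).

(c) By (a) and \eqref{avgrules},
\begin{equation}\label{series}
W^m_r\lesssim\sum_{l\ge0}2^{-lm}A_{r/2^l}.
\end{equation}
Using both parts of \eqref{avgrules}, and then (a),
\[
A_{r/2^l}\circ A_{r'/2^{l'}}\lesssim2^{2Q(l+l')}A_{(r\wedge r')/2^{l+l'+1}}\lesssim2^{(2Q+m)(l+l')}W^m_{r\wedge r'}.
\]
Multiply by $2^{-(l+l')m'}$ and sum.

(d) We have $|\Phi|\lesssim\sum_{l\geq0}2^{-l(m+1)}\chi^{(2^{-l})}$, and $A_{r/2^l}\lesssim2^{lm}W_r^m$ by (a).

(e) This follows from \eqref{series}, since each $A_r$ is a contraction on $L^2$.
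\end{proof}

From now on $h,i,j,k$ lie in $\Z^2$, and we abbreviate $W^m_{2^j}$ to $W^m_j$. Thus $W_0^m=W^m_{(1,1)}$. Since our estimates hold for every $m$, we use (c) without mentioning the change from $m'$ to $m$. The loss in (b) is absorbed whenever a factor $2^{-b|j-k|}$ with arbitrary $b$ is present.

\section{Bump Functions and Elementary Operators}

We use exponential coordinates and the following standard facts \cite[Chapter 1]{FS}. Invariant vector fields have polynomial coefficients, and a given polynomial is killed by all sufficiently long words. Conversely, each coordinate derivative has the form
\begin{equation}\label{coord}
\partial=\sum_{|\gamma|\ge1}p_\gamma\nabla_L^\gamma\qquad\text{(a finite sum, with polynomials $p_\gamma$)},
\end{equation}
and likewise with $\nabla_R$.

The Fourier transform shows that a tempered distribution annihilating $\sS_0$ is a polynomial. Hence $\sS_0$ is dense in $L^p$, $1<p<\infty$. It also shows that each $f\in\sS_0$ is a sum of coordinate derivatives of functions in $\sS_0$. Transposing \eqref{coord} and iterating, we obtain for every $N\in\N^2$
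\begin{equation}\label{S0}
f=\sum_{[\alpha]=N}\nabla^\alpha f_\alpha,\qquad f_\alpha\in\sS_0\text{ depending continuously on }f.
\end{equation}

The symbol $S_j$ will stand for an operator $\pi(\Phi^{(2^j)})$, where $\Phi$ may change at each occurrence but stays in a bounded subset of $\sS(G\times G)$ independent of $j$. Composing $\pi(\Phi)$ on either side with $X^L_l$ or $X^R_l$ applies an invariant vector field of degree one to $\Phi$. Together with Proposition \ref{weights}(d), this gives
\begin{equation}\label{Sj}
\nabla^\alpha S_j\nabla^\beta=2^{j\cdot([\alpha]+[\beta])}S_j,\qquad|S_j|\lesssim W^m_j.
\end{equation}

Let $\sL_L=-\sum(X_l^L)^2$ and $\sL_R=-\sum(X_l^R)^2$. These are nonnegative, self-adjoint, and injective on $L^2$. Fix a real $\psi\in C_c^\infty(0,\infty)$ with $\sum_{l\in\Z}\psi(4^{-l}\lambda)^2=1$ for $\lambda>0$, and define
\[
P_j=\psi(4^{-j_L}\sL_L)\,\psi(4^{-j_R}\sL_R).
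\]
The two factors commute, $P_j^t=P_j^*=P_j$, and $\sum_jP_j^2=I$ strongly on $L^2$.

Hulanicki's theorem \cite{Hu} states that for every $\psi\in C_c^\infty(0,\infty)$ the convolution kernel of $\psi(\sL_L)$ is a Schwartz function. By inversion and homogeneity, $P_j=\pi((\kappa\otimes\kappa)^{(2^j)})$ for some $\kappa\in\sS$. Applying the theorem to $\lambda^{-2a}\psi(\lambda)$ shows that $\kappa\in\sS_0$ and that
\[
P_j=4^{-2a(j_L+j_R)}(\sL_L\sL_R)^aS_j(\sL_L\sL_R)^a\qquad(a\in\N).
\]
Take $a$ large and absorb all but the outermost derivatives by \eqref{Sj}. This gives, for any $\alpha,\beta$ and any $N,N'\in\N^2$,
\begin{equation}\label{pull}
\nabla^\alpha P_j\nabla^\beta=2^{j\cdot([\alpha]+[\beta]-N-N')}\sum_{[\gamma]=N,\ [\gamma']=N'}\nabla^\gamma S_j\nabla^{\gamma'}.
\end{equation}
The same holds for $P_j^2$. In particular, $P_j$ and $P_j^2$ are $2^j$-elementary, uniformly in $j$.

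\begin{lemma}\label{bumps}
Fix $M$.
\begin{enumerate}
\item[(a)] If $\Phi\in C_c^\infty(U)$, then $\pi(\Phi^{(r)})(\cdot,y)$ and $\pi(\Phi^{(r)})(y,\cdot)$ are $O(\|\Phi\|_{C^{2M}})$ multiples of $r$-bumps of order $M$ at $y$.
\item[(b)] $S_k(\cdot,y)=\sum_{l\ge0}c_l\phi_l$ in $\sS$, where $\phi_l$ is a $2^{k-l}$-bump of order $M$ at $y$ and $|c_l|\lesssim2^{-bl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the derivative $\nabla^\gamma$ of either function is $O(\|\Phi\|_{C^{2M}})\,r^{[\gamma]}A_r(y,\cdot)$ for $[\gamma]\le M$. Apply Lemma \ref{count}. For (b), a dyadic partition of unity writes any $\Phi\in\sS(G\times G)$ as $\sum_{l\geq0}\Phi_l^{(2^{-l})}$, with $\Phi_l\in C_c^\infty(U)$ and $\|\Phi_l\|_{C^{2M}}\lesssim2^{-bl}$. The series converges in $\sS(G\times G)$, and $\Phi\mapsto\pi(\Phi)(\cdot,y)$ is continuous into $\sS(G)$. Apply (a) to each term.
\end{proof}

We call $f$ \emph{adapted to $(i,y)$} if, for all $\gamma$ and $m$,
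\begin{equation}\label{adapted}
|\nabla^\gamma f|\lesssim2^{i\cdot[\gamma]}W^m_i(\cdot,y).
\end{equation}
By \eqref{crude} and \eqref{coord}, the functions adapted to $(0,e)$ are the Schwartz functions. By Lemma \ref{count} and Proposition \ref{weights}, an $r$-bump of order $M$ at $y$ with $2^i\le r<2^{i+1}$ satisfies \eqref{adapted} for $[\gamma]\le M$.

\begin{lemma}\label{analysis}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ satisfies \eqref{adapted} for $[\gamma]\le b$, then
\[
|P_j\nabla^\alpha f|\lesssim2^{j\cdot[\alpha]-b|(j-i)^+|}\,W^m_{i\wedge j}(\cdot,y).
\]
\item[(b)] Suppose that for every $N$ we have $f=2^{-i\cdot N}\sum_{[\alpha]=N}\nabla^\alpha f_\alpha$, with $f_\alpha$ adapted to $(i,y)$. Then $|P_jf|\lesssim2^{-b|j-i|}W^m_i(\cdot,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ equal $b$ in the coordinates where $j$ exceeds $i$, and $0$ in the others. By \eqref{pull}, $P_j\nabla^\alpha f=2^{j\cdot([\alpha]-N)}\sum_{[\gamma]=N}S_j\nabla^\gamma f$. Now use \eqref{adapted} and Proposition \ref{weights}(c), noting that $(j-i)\cdot N=b|(j-i)^+|$.

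(b) Take $N=(c,c)$ with $c\ge b+Q+m$, and apply (a) to $f_\alpha$ with $b+c$ in place of $b$. This gives
\[
|P_jf|\lesssim2^{-b|(j-i)^+|-c|(i-j)^+|}\,W^m_{i\wedge j}(\cdot,y).
\]
By Proposition \ref{weights}(b), $W^m_{i\wedge j}\lesssim2^{(Q+m)|(i-j)^+|}W^m_i$.
\end{proof}

\begin{lemma}\label{schwartz}
If $f\in\sS_0$, then $f_j=P_jf$ satisfies $|f_j|\lesssim2^{-b|j|}W^m_0(\cdot,e)$. For any functions $f_j$ with these bounds, $\sum P_jf_j$ converges in $\sS_0$. In particular, $f=\sum P_j^2f$ in $\sS_0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{S0} and Lemma \ref{analysis}(b). For the second, \eqref{Sj} and Proposition \ref{weights}(b),(c) give $|\nabla^\gamma P_jf_j|\lesssim2^{-|j|}W^m_0(\cdot,e)$, so the series converges in $\sS$. By \eqref{pull}, each term is a sum of arbitrarily long words applied to Schwartz functions, so its moments vanish.
\end{proof}

Elementary operators are bounded on $L^2$ by Proposition \ref{weights}(e). By Proposition \ref{weights}(b), being $r$-elementary is the same as being $2^i$-elementary when $2^i\le r<2^{i+1}$. So we need only consider dyadic scales.

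\begin{prop}\label{elem}
A bounded operator $E$ on $L^2$ is $2^i$-elementary if and only if
\begin{equation}\label{elemmatrix}
|P_jEP_k|\lesssim2^{-b(|j-i|+|k-i|)}W^m_i.
\end{equation}
Each seminorm of $E$ is controlled by finitely many of these constants, and conversely, uniformly in $i$.
\end{prop}

\begin{proof}
Let $E$ be elementary. Lemma \ref{analysis}(b), applied to $E(\cdot,y)$, gives
\begin{equation}\label{PE}
|P_jE|\lesssim2^{-b|j-i|}W^m_i.
\end{equation}
Hence $|P_jEP_k|\lesssim2^{-b|j-i|+(Q+m)|k-i|}W_i^m$. The same argument for $E^t$ gives this bound with $j$ and $k$ interchanged on the right. The geometric mean of the two bounds is \eqref{elemmatrix}, since $b$ is arbitrary.

Conversely, write $E=\sum_{j,k}P_j(P_jEP_k)P_k$ and apply \eqref{pull} to the outer factors. We obtain $E=2^{-i\cdot(N+N')}\sum_{[\alpha]=N,[\beta]=N'}\nabla^\alpha F_{\alpha\beta}\nabla^\beta$, where
\[
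F_{\alpha\beta}=\sum_{j,k}2^{(i-j)\cdot N+(i-k)\cdot N'}S_j(P_jEP_k)S_k.
\]
Derivatives of this kernel fall on $S_j$ and $S_k$. By \eqref{Sj} and Proposition \ref{weights}(b),(c), the derivative $\nabla_x^\gamma\nabla_y^{\gamma'}$ of the $(j,k)$ term is
\[
\lesssim2^{(C-b)(|j-i|+|k-i|)}\,2^{i\cdot([\gamma]+[\gamma'])}\,W^m_i,
\]
where $C=|N+N'+[\gamma]+[\gamma']|+Q+m$. Taking $b>C$ and summing proves \eqref{size}.
\end{proof}

\section{Equivalence of $\sA$ and $\sA'$}\label{secEquiv}

We compare both classes with a third. Let $\sD$ be the set of bounded operators $T$ on $L^2$ whose kernels $P_jTP_k$ satisfy, almost everywhere,
\begin{equation}\label{AD}
|P_jTP_k|\lesssim2^{-b|j-k|}W^m_j.
\end{equation}
By Proposition \ref{weights}(b), we may equally put $W^m_k$ or $W^m_{j\wedge k}$ on the right. So $\sD$ is closed under transposes and adjoints. By \eqref{elemmatrix}, it contains the elementary operators.

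\begin{lemma}\label{basic}
Suppose $T:\sS_0\to L^2$ is continuous, and each $P_jTP_k$ agrees on $\sS_0$ with an integral operator satisfying \eqref{AD}. Then $T$ has a unique extension in $\sD$, with norm controlled by the constants in \eqref{AD}. Moreover, $T$ maps $\sS_0$ continuously into $\sS_0$.
\end{lemma}

\begin{proof}
For $f\in\sS_0$, Lemma \ref{schwartz} gives
\begin{equation}\label{expand}
P_jTf=\sum_k(P_jTP_k)P_kf.
\end{equation}
By Proposition \ref{weights}(e), $\|P_jTf\|_2\lesssim\sum_k2^{-|j-k|}\|P_kf\|_2$. Squaring and summing gives $\|Tf\|_2\lesssim\|f\|_2$, and $T$ extends by density.

Next insert \eqref{AD} and $|P_kf|\lesssim2^{-b|k|}W^m_0(\cdot,e)$ into \eqref{expand}. Proposition \ref{weights}(b),(c) gives $|P_jTf|\lesssim2^{-b|j|}W_0^m(\cdot,e)$. So $Tf=\sum P_j(P_jTf)$ converges in $\sS_0$ by Lemma \ref{schwartz}, with seminorms controlled by those of $f$.
\end{proof}

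\begin{thm}\label{DAp}
Restriction to $\sS_0$ is a bijection from $\sD$ onto $\sA'$.
\end{thm}

\begin{proof}
If $T\in\sA'$, then $TP_k$ is $2^k$-elementary, uniformly in $k$. So \eqref{PE} gives \eqref{AD}, and Lemma \ref{basic} gives the unique extension.

If $T\in\sD$, then $T$ preserves $\sS_0$ by Lemma \ref{basic}. For a $2^i$-elementary $E$, we have $P_jTEP_k=\sum_h(P_jTP_h)(P_hEP_k)$. Therefore
\[
|P_jTEP_k|\lesssim\sum_h2^{-b(|j-h|+|h-i|+|k-i|)}\,2^{(Q+m)|j-i|}\,W^m_i.
\]
As $b$ is arbitrary, $TE$ satisfies \eqref{elemmatrix}. Proposition \ref{elem} shows that $T\in\sA'$.
\end{proof}

The next criterion will serve both for $\sA$ and for the two-sided convolutions.

\begin{prop}\label{onesided}
Let $T:\sS\to\sS'$. Suppose that $T[P_k(\cdot,y)]$ and $T^t[P_k(\cdot,y)]$ are adapted to $(k,y)$, uniformly in $k$ and $y$. Then $T=\widetilde T+R$, where $\widetilde T\in\sD$ and $R$ has a polynomial kernel. The constants in \eqref{AD} depend only on those in the hypothesis.
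\end{prop}

\begin{proof}
For $g\in\sS$, the integral $P_kg=\int P_k(\cdot,y)g(y)\,dy$ converges in $\sS$. Hence $TP_k$ has kernel $T[P_k(\cdot,y)](x)$, and $\|TP_kg\|_2\lesssim\|g\|_2$ by Proposition \ref{weights}(e). By Lemma \ref{schwartz}, $\|Tf\|_2\lesssim\sum_k\|P_kf\|_2$ for $f\in\sS_0$. So $T$ maps $\sS_0$ continuously into $L^2$, and the same is true of $T^t$.

Apply Lemma \ref{analysis}(a) to $T[P_k(\cdot,y)]$ and to $T^t[P_j(\cdot,x)]$. This gives two bounds for the same kernel:
\[
|P_jTP_k|\lesssim2^{-b|(j-k)^+|}W^m_{j\wedge k},\qquad|P_jTP_k|\lesssim2^{-b|(k-j)^+|}W^m_{j\wedge k}.
\]
Their geometric mean is $2^{-b|j-k|/2}W^m_{j\wedge k}$, so \eqref{AD} holds. By Lemma \ref{basic}, $T$ agrees on $\sS_0$ with some $\widetilde T\in\sD$.

Let $R=T-\widetilde T$. For $g\in\sS_0$, the function $R^tg\in L^2$ annihilates $\sS_0$, so it is zero. Thus, for every $f\in\sS$, $Rf$ annihilates $\sS_0$ and is a polynomial. By Baire's theorem in $\sS$, the degrees of these polynomials are bounded. Each coefficient of $Rf$, as a function of $f$, is a tempered distribution vanishing on $\sS_0$. It is therefore given by a polynomial.
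\end{proof}

\begin{thm}\label{DA}
$\sA$ consists of the sums $\widetilde T+R$, where $\widetilde T\in\sD$ and $R$ has a polynomial kernel. For operators in $\sD$ one may take $N_0=Q+m+1$.
\end{thm}

\begin{proof}
Let $T\in\sA$. Fix $\Phi\in C_c^\infty(U)$ with integral $1$. By Lemma \ref{bumps}(a), we may use $\phi=\pi(\Phi^{(t,t)})(x,\cdot)$ in \eqref{test}, at the cost of a constant. As $t\to\infty$, $\pi(\Phi^{(t,t)})$ tends to the identity on distributions. Hence, for every $r$-bump $\phi'$ at $y$ of sufficiently high order,
\begin{equation}\label{pointwise}
|\nabla^\alpha T\nabla^\beta\phi'|\lesssim r^{[\alpha]+[\beta]}W^m_r(\cdot,y),\qquad\text{provided }[\alpha]+[\beta]\ge N_0(m).
\end{equation}
Now let $\alpha$ and $m$ be arbitrary, and fix $N\geq N_0(m)$. By \eqref{pull} and Lemma \ref{bumps}(b), $P_k(\cdot,y)$ is a finite sum of terms $2^{-k\cdot N}\sum_lc_l\nabla^\beta\phi_l$ with $[\beta]=N$. So \eqref{pointwise} and Proposition \ref{weights}(b) give
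\[
|\nabla^\alpha T[P_k(\cdot,y)]|\lesssim2^{k\cdot[\alpha]}\sum_{l\ge0}2^{-bl}W^m_{k-l}(\cdot,y)\lesssim2^{k\cdot[\alpha]}W^m_k(\cdot,y).
\]
By Proposition \ref{weights}(a), $T^t\in\sA$ as well. Proposition \ref{onesided} now gives the decomposition.

For the converse, Remark \ref{poly} allows us to assume $T\in\sD$. Fix $m$ and $N\ge Q+m+1$, and put $M=b=|N|+1$. Let $\phi,\phi',\alpha,\beta$ be as in Definition \ref{defA}. Choose $i,i'$ with $2^i\le r<2^{i+1}$ and $2^{i'}\le r'<2^{i'+1}$, and put $h=i\wedge i'$. The pairing in \eqref{test} is
\[
\sum_{j,k}\ip{P_j\nabla^\alpha\phi}{(P_jTP_k)P_k\nabla^\beta\phi'}.
\]
By Lemma \ref{analysis}(a), \eqref{AD}, and Proposition \ref{weights}(c), the $(j,k)$ term is
\[
\lesssim2^{j\cdot[\alpha]+k\cdot[\beta]}\;2^{-b|(j-i)^+|-b|(k-i')^+|-b'|j-k|}\;W^m_{h\wedge j\wedge k}(x,y),
\]
with $b'$ as large as we please. We have
\[
|(j-h)^+|\le|(j-i)^+|+|(k-i')^+|+|j-k|,
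\]
and replacing $k$ by $j$ in the first and last factors costs only a fixed power of $2^{|j-k|}$. So the term is
\[
\lesssim2^{j\cdot N-b|(j-h)^+|-|j-k|}\;W^m_{h\wedge j}(x,y).
\]
Finally, $W^m_{h\wedge j}\lesssim2^{(Q+m)|(h-j)^+|}W^m_h$. Our choices of $N$ and $b$ therefore bound the term by a multiple of $2^{-|j-h|-|j-k|}\,2^{h\cdot N}W^m_h(x,y)$. Summing over $j$ and $k$ proves \eqref{test}.
\end{proof}

Theorems \ref{DAp} and \ref{DA} prove part 1 of Theorem \ref{main}. Part 3 follows because $\sD$ and the polynomial kernels are closed under adjoints. Part 4 is immediate from the definition of $\sA'$.

\subsection{Two-Sided Convolution Operators}\label{secTwo}

We recall the definitions, which follow \cite{NRS}. A \emph{normalized bump function} is supported in the unit ball of $G$ and has $C^M$ norm at most $1$, for a fixed $M$. A \emph{Calder\'on--Zygmund kernel} is a distribution $K$ on $G$, smooth away from $e$, such that
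\[
|\nabla_L^\gamma K(u)|\lesssim\|u\|^{-Q-|\gamma|},\qquad|\ip K{\phi(t\,\cdot)}|\lesssim1,
\]
for all $t>0$ and all normalized bump functions $\phi$. A \emph{product kernel} is a distribution $K$ on $G\times G$, smooth where $u\ne e$ and $v\ne e$, with two properties. First,
\[
|\nabla_{L,u}^\gamma\nabla_{L,v}^{\gamma'}K(u,v)|\lesssim\|u\|^{-Q-|\gamma|}\|v\|^{-Q-|\gamma'|}.
\]
Second, pairing $K$ with $\phi(t\,\cdot)$ in either variable gives a Calder\'on--Zygmund kernel in the other, uniformly in $\phi$ and $t$.

These inequalities are equivalent to their versions with $\nabla_R$ \cite[Chapter 1]{FS}. So product kernels are preserved by inversion in either variable, and it suffices to treat $\pi(K)$ in place of \eqref{twosided}. They are also preserved, with uniform constants, by $K\mapsto K^{(r)}$.

Fix $\eta\in C_c^\infty(\{\|u\|<1/2\})$ equal to $1$ near $e$, and let $\eta_t(u)=\eta(t^{-1}u)$. The truncations $K_t=(\eta_t\otimes\eta_t)K$ are product kernels uniformly in $t$. This follows from the Leibniz rule and the fact that a product of two dilated normalized bump functions is a bounded multiple of a third.

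\begin{lemma}\label{KPsi}
Let $K$ be a compactly supported product kernel and let $\kappa,\kappa'\in\sS_0$. Then $K*(\kappa\otimes\kappa')\in\sS(G\times G)$, with bounds independent of the support of $K$.
\end{lemma}

\begin{proof}
Left invariant derivatives fall on $\kappa$ and $\kappa'$, and preserve $\sS_0$. So it suffices to prove, for $m\in\N$, that
\[
|\ip K{g\otimes g'}|\lesssim(1+\|u\|)^{-m}(1+\|v\|)^{-m},
\]
where $g(w)=\kappa(w^{-1}u)$ and $g'(w)=\kappa'(w^{-1}v)$.

Writing $\kappa$ as in \eqref{S0} with $N=(0,m)$, we get $g=\sum_{|\gamma|=m}\nabla_L^\gamma g_\gamma$, where $g_\gamma(w)=\pm\kappa_\gamma(w^{-1}u)$. With $t=1+\|u\|$, split
\[
g=\sum_\gamma\nabla_L^\gamma(\eta_tg_\gamma)+\sum_\gamma\nabla_L^\gamma\bigl((1-\eta_t)g_\gamma\bigr).
\]
On the support of $\eta_t$ we have $1+\|w^{-1}u\|\ge t/2$. So the first sum is $O(t^{-m})$ times a dilated normalized bump function. In the second sum, $(1-\eta_t)g_\gamma$ is bounded in $L^1$ and supported where $\|w\|\gtrsim t$.

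Split $g'$ in the same way. In each of the four resulting pairings, first apply cancellation in the variables that carry a bump function. In the remaining variables, integrate by parts and apply the differential inequalities. The first variable contributes $O((1+\|u\|)^{-m})$ and the second $O((1+\|v\|)^{-m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 6]
Suppose first that $K$ has compact support, so that $\pi(K)$ preserves $\sS$. By Lemma \ref{KPsi},
\[
\pi(K)P_k=\pi\Bigl(\bigl(K^{(2^{-k})}*(\kappa\otimes\kappa)\bigr)^{(2^k)}\Bigr)=S_k.
\]
The same holds for $\pi(K)^t$, which corresponds to $K(u^{-1},v^{-1})$. By \eqref{Sj}, Proposition \ref{onesided} applies. The polynomial part maps $\sS$ into $L^2$, so it vanishes. Thus $\pi(K)\in\sD$, with constants independent of the support of $K$.

For general $K$, let $f\in C_c^\infty$ and let $x$ lie in a compact set. Where $f(v^{-1}xu)\ne0$, the difference $\|u\|-\|v\|$ is bounded. So outside a compact set of $(u,v)$, the integrand defining $\pi(K)f(x)$ is $O(\|u\|^{-2Q})|f(v^{-1}xu)|$, which is integrable. This gives the integral its meaning and shows that $\pi(K_t)f\to\pi(K)f$ locally uniformly as $t\to\infty$.

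The operators $\pi(K_t)$ are uniformly in $\sD$. They therefore converge weakly on $L^2$ to an extension of $\pi(K)$. The kernel $(P_jTP_k)(x,y)=\ip{P_j(\cdot,x)}{T[P_k(\cdot,y)]}$ is weakly continuous in $T$, so the limit satisfies \eqref{AD}. One-sided convolutions are the cases $K=K_1\otimes\delta_e$ and $K=\delta_e\otimes K_1$.
\end{proof}

\section{$L^p$ Boundedness}\label{secLp}

Fix $1<p<\infty$. The Hulanicki--Stein theorem \cite[Theorem 6.25]{FS} states that $F(\sL_L)$ is bounded on $L^p$, with norm controlled by finitely many of the quantities $\sup_{\lambda>0}|\lambda^aF^{(a)}(\lambda)|$. By inversion, the same is true of $\sL_R$. Consequently the finite sums $\sum_j\epsilon_{j_L}\epsilon'_{j_R}P_j$ over rectangles, with arbitrary signs, are uniformly bounded on $L^p$: each is a product of two such multipliers. Khintchine's inequality for double series \cite[Appendix D]{St}, followed by duality and $\sum P_j^2=I$, gives
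\begin{equation}\label{LP}
\|f\|_p\approx\Bigl\|\Bigl(\sum_j|P_jf|^2\Bigr)^{1/2}\Bigr\|_p\qquad(f\in\sS_0).
\end{equation}
The Fefferman--Stein inequality states that the Hardy--Littlewood maximal operator of a space of homogeneous type is bounded on $L^p(\ell^2)$; see \cite{GLY}. Applied twice, it shows that $\sM$ is bounded on $L^p(\ell^2)$.

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $T\in\sD$ and $f\in\sS_0$. By \eqref{expand} and Proposition \ref{weights}(e), $|P_jTf|\lesssim\sum_k2^{-|j-k|}\sM P_kf$. Hence
\[
\sum_j|P_jTf|^2\lesssim\sum_k(\sM P_kf)^2.
\]
The Fefferman--Stein inequality and \eqref{LP} give $\|Tf\|_p\lesssim\|f\|_p$. Since $\sS_0$ is dense in $L^p$, the result follows.
\end{proof}

\section{Pseudolocality}\label{secPseudo}

Polynomial kernels are smoothing, so we may assume $T\in\sD$. Then $T=\sum_jE_j$ strongly on $L^2$, where $E_j=TP_j^2$ is $2^j$-elementary uniformly in $j$, by Theorem \ref{DAp}.

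\begin{lemma}\label{smooth}
$T$ maps $\sS$ continuously into $C^\infty$, and its kernel is smooth off the diagonal.
\end{lemma}

\begin{proof}
By \eqref{crude}, $W_j^0\lesssim2^{Q(j_L+j_R)/2}$. Write $E_j$ as in Definition \ref{defE} with $N$ derivatives in $y$, and move them onto $f$. This gives
\[
\|\nabla^\alpha E_jf\|_\infty\lesssim2^{j\cdot([\alpha]+Q/2-N)}\sum_{[\beta]=N}\|\nabla^\beta f\|_1.
\]
Let $N$ agree with $[\alpha]+Q$ in the coordinates where $j$ is positive, and be $0$ in the others. The factor in front is then at most $2^{-Q|j|/2}$, which proves the first claim.

For the second, by symmetry we need only sum over $j_L\le j_R$. Write
\[
E_j=2^{-j_R}\sum_lX^R_{l,x}F_{j,l},
\]
with $F_{j,l}$ satisfying \eqref{size} at scale $2^j$. Let $D$ be a constant coefficient differential operator on $G\times G$. By \eqref{coord}, $DX^R_{l,x}$ is a finite sum of polynomial multiples of operators $\nabla_{L,x}^\gamma\nabla_{L,y}^{\gamma'}$, with $1\le|\gamma|+|\gamma'|\le a$ for some $a$. On a compact set disjoint from the diagonal, $d_{(1,1)}$ is bounded below. There, \eqref{crude} gives
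\[
|DE_j|\lesssim2^{j_L-j_R}\,2^{Qj_L}\,(1+2^{j_L})^{a-m}.
\]
For $m>a+Q$, this is summable over $j_L\le j_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 5]
Lemma \ref{smooth} applies to $T^t$ too, so $T$ acts on compactly supported distributions. Suppose such a distribution $f$ is smooth near $x$. Write it as a test function plus a distribution vanishing near $x$. By the two claims of Lemma \ref{smooth}, $T$ takes each summand to a function that is smooth near $x$.
\end{proof}

\section{Closing Remarks}

Section 10 of \cite{S1} gives reasons to expect that the two-sided test \eqref{test} cannot be replaced by a one-sided one. Our proof shows that it can, provided the test is imposed on the transpose as well:
\begin{quote}
\emph{An operator $T:\sS\to\sS'$ is in $\sA$ if and only if both $T$ and $T^t$ satisfy \eqref{pointwise}.}
\end{quote}
Indeed, the first half of the proof of Theorem \ref{DA} uses \eqref{test} only through \eqref{pointwise}.

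We also recover Street's description of the algebra by sums of elementary operators. One direction is the decomposition $T=\sum TP_j^2$. For the other, let $E_i$ be $2^i$-elementary, uniformly in $i$. By \eqref{elemmatrix}, finite sums of the $E_i$ are uniformly in $\sD$, and $\|E_if\|_2\lesssim\sum_k2^{-|k-i|}\|P_kf\|_2$. The right side is summable in $i$ when $f\in\sS_0$. So $\sum E_i$ converges strongly on $L^2$ to an element of $\sD$.

Finally, our argument never computes $V_r(x,\lambda)$, and this is the main reason it is short. The explicit off-diagonal bounds in Section 9 of \cite{S1}, such as the formula on the Heisenberg group, go beyond Theorem \ref{main}. We have not reproved them.

\end{document}
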